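# From denoising and compression to compressed sensing: the exact black-box thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that any algorithm for removing Gaussian noise can be turned into a compressed sensing algorithm with polynomial overhead. If the denoiser has mean squared error at most $d\sigma^2$ on a signal at every noise level $\sigma$, then $(1+\varepsilon)d$ Gaussian measurements suffice, up to an additive polylogarithmic term. This is the number predicted by state evolution. We assume no continuity, separability or convexity, and nothing about the denoiser on other inputs.

We use this to determine the black-box cost of turning compression into compressed sensing. For codes of $r$ bits on $\mathbb R^n$ with a likelihood encoder, the threshold is $n(1-2^{-2r/n})$ measurements. Above it, polynomially many calls suffice for every code. Below it, some codes require exponentially many, even with adaptive noiseless measurements. The lower bound also covers nearest-codeword encoders, which answers a question of Beygi, Jalali, Maleki and Mitra. Finally, for every bounded prior, we attain in polynomial time from a learned diffusion model the instance-optimal measurement bound of Jalal, Karmalkar, Dimakis and Price.

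## 1. Background

The structure of a signal class is often available only through an algorithm, such as a compression code, a denoiser or a diffusion model. How many linear measurements are needed to recover a signal efficiently, using that algorithm as a black box?

**Compression codes.** For a code of $r$ bits and distortion $\delta$, exhaustive search needs on the order of $r/\log(1/\delta)$ measurements [2]. Beygi, Jalali, Maleki and Mitra [1] gave an efficient algorithm, assuming that the encoder returns the nearest codeword. It uses about $80r$ measurements and has noiseless error $O(\delta n/m)$. They asked whether losing the factor $\log(1/\delta)$ is an artifact of the proof or a fundamental cost of efficiency [1, Remark 5].

**Denoisers.** Donoho, Johnstone and Montanari [3], and Metzler, Maleki and Baraniuk [4], predicted that denoising risk $d\sigma^2$ permits recovery from about $d$ measurements. This is known for convex regularizers [10, 11].

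The underlying state evolution has been proved for separable Lipschitz denoisers [5] and for uniformly Lipschitz non-separable ones [6]. There are finite-sample versions under Lipschitz assumptions [7, 8], and an extension to scalar denoisers with finitely many jumps [9]. None of these results applies to a denoiser of which only the risk is known.

**Priors.** Jalal, Karmalkar, Dimakis and Price [12] showed that posterior sampling needs $O(\log N)$ Gaussian measurements, where $N$ is an approximate covering number of the prior. With measurement noise, this is optimal for every prior up to a factor logarithmic in the signal-to-noise ratio.

However, posterior sampling from a diffusion model is cryptographically hard in general [13]. Existing polynomial-time guarantees need further structure. Examples are log-concavity, local log-concavity with a warm start [14], and a Bernoulli–Gaussian prior [15].

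## 2. Results

We observe
$$y=Ax+\tau\xi,$$
where $x\in\mathbb R^n$ is fixed with $\|x\|\le R$, and $A\in\mathbb R^{m\times n}$ and $\xi\in\mathbb R^m$ have independent $N(0,1)$ entries. The letters $g,g',\dots$ denote independent standard Gaussian vectors. The letter $C$ denotes a sufficiently large absolute constant, which may change from line to line.

A *denoiser* is a jointly measurable family of maps $D_\sigma:\mathbb R^n\to\mathbb R^n$. It may use fresh randomness in each call.

Fix $\varepsilon,\eta\in(0,1/2]$ and a target accuracy $\rho\in(0,R/2]$. Put
$$T=\lceil\ln(R/\rho)\rceil,\qquad \Lambda=\ln(mT/\eta).$$
All upper bounds assume
$$C\varepsilon^{-7}\Lambda^2\le m\le n.\tag{1}$$

A recovery algorithm receives $A,y,R,\rho,\varepsilon,\eta$ and an oracle. We call it *efficient* if it makes at most $(mT/\eta)^{C/\varepsilon^3}$ oracle calls and uses $O(mn)$ real arithmetic operations and random draws per call. For fixed $\varepsilon$, this is polynomial in $n$, $1/\eta$ and $\log(R/\rho)$.

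### Arbitrary denoisers

**Theorem 1.** *Suppose that for every $\sigma\ge\rho/\sqrt m$,*
$$\mathbb P\Big(\|D_\sigma(x+\sigma g)-x\|^2+\tau^2\le(1-\varepsilon)m\sigma^2\Big)\ge\frac1m.\tag{2}$$
*Then an efficient algorithm returns $\hat x$ with $\|\hat x-x\|^2+\tau^2\le\rho^2$, with probability at least $1-\eta$.*

*If the probability in (2) is at least $1-(mT/\eta)^{-C/\varepsilon^3}$, then $O((T+\Lambda)/\varepsilon)$ calls suffice.*

By Markov's inequality, (2) holds with $\varepsilon/2$ in place of $\varepsilon$ whenever
$$\mathbb E\|D_\sigma(x+\sigma g)-x\|^2+\tau^2\le(1-\varepsilon)m\sigma^2\qquad\text{for all }\sigma\ge\rho/\sqrt m.\tag{3}$$
Condition (3) says that the state evolution recursion
$$m\sigma_{k+1}^2=\tau^2+\mathbb E\|D_{\sigma_k}(x+\sigma_k g)-x\|^2$$
contracts until it reaches $\rho/\sqrt m$. So the recovery guarantee predicted in [3, 4] is attainable with every denoiser.

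For example, suppose the risk is at most $d\sigma^2+\delta^2$ and $d\le(1-2\varepsilon)m$. Then any target with $\rho^2\ge(\delta^2+\tau^2)/\varepsilon$ is reached.

### Compression codes

A *code of $r\ge1$ bits* is a list $\mathcal C$ of $2^r$ points in the ball of radius $R$. Its decoder maps an index to the corresponding codeword. We consider two encoders.

- The *hard encoder* maps $z$ to the index of a nearest codeword, breaking ties uniformly. This is Assumption 1 of [1].
- The *soft encoder*, or likelihood encoder [16], maps $(z,\sigma)$ to the index of $c$ with probability proportional to $\exp(-\|z-c\|^2/2\sigma^2)$.

Define
$$m_*(n,r)=n\big(1-2^{-2r/n}\big).$$
This is at most $(2\ln2)r$, and is asymptotic to $(2\ln 2)r$ when $r=o(n)$.

**Theorem 2.** *Let $\operatorname{dist}(x,\mathcal C)\le\delta$ and $\rho\ge32(\delta+\tau)/\varepsilon$. An efficient algorithm achieves $\|\hat x-x\|\le\rho$ with probability at least $1-\eta$:*

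*(a) using the soft encoder and the decoder, if $(1-\varepsilon)m\ge m_*(n,r)$;*

*(b) using the hard encoder and the decoder, if $(1-\varepsilon)m\ge(4\ln2)r$.*

**Theorem 3.** *Let $n\ge2$ and $m_*=m_*(n,r)\ge C\varepsilon^{-2}\ln n$. Draw $2^r$ independent uniform codewords on the unit sphere, and let $x$ be a uniformly chosen codeword.*

*Consider any algorithm with unlimited computation that takes $m\le(1-\varepsilon)m_*$ exact linear measurements of $x$ and makes at most $J$ calls to the two encoders and the decoder. Measurements and calls may be chosen adaptively, in any order. Then*
$$\mathbb P\big(\|\hat x-x\|\le2^{-r/n}\big)\le(J+1)\,e^{-\varepsilon^2m_*/C}.$$

Thus, with soft encoders, a compression rate of $\mathsf r$ bits per coordinate yields an efficient sampling rate of exactly $1-2^{-2\mathsf r}$ in the worst case over codes.

In Theorem 3 the distortion is zero, and exhaustive search identifies $x$ from one generic measurement. This answers the question of [1]: for black-box algorithms, the loss of the factor $\log(1/\delta)$ is unavoidable.

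The same construction shows that, without noise, the accuracy in Theorem 1 is the best that can be guaranteed from a given monotone bound on the denoising error.

**Corollary 4.** *Fix $\varepsilon$, and let $m,n\to\infty$ with $\ln n=o(m)$ and $m=o(n)$. Let $\varphi\ge0$ be nondecreasing, with $\varphi(\sigma_0)\ge(1+\varepsilon)m\sigma_0^2$ for some $\sigma_0>0$. There is a random pair $(x,D)$ such that, with probability $1-o(1)$,*
$$\inf_\sigma\ \mathbb P\big(\|D_\sigma(x+\sigma g)-x\|^2\le\varphi(\sigma)\ \big|\ x,D\big)=1-o(1),$$
*and yet any algorithm using $m$ measurements and $e^{o(m)}$ calls has $\|\hat x-x\|^2\ge(1-o(1))\varphi(\sigma_0)$ with probability $1-o(1)$.*

### Learned priors

For a prior $\mu$, let $D^\mu_\sigma$ be its posterior mean under Gaussian noise of level $\sigma$. By Tweedie's formula, estimating $D^\mu$ is the same as estimating the score of a diffusion model.

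**Theorem 5.** *Let $x\sim\mu$ be independent of $(A,\xi)$, where $\mu$ is supported in the ball of radius $R$. Suppose $N$ balls of radius $\delta$ cover mass at least $1-\eta$. Let*
$$(1-\varepsilon)m\ge2\ln(N/\eta),\qquad \rho\ge32(\delta+\tau)/\varepsilon.$$
*Suppose a denoiser $D$ satisfies*
$$\int_0^{m/\rho^2}\mathbb E\big\|(D_{1/\sqrt s}-D^\mu_{1/\sqrt s})(x+g/\sqrt s)\big\|^2\,ds\le\frac{\varepsilon^2\eta m}{64}.\tag{4}$$
*Then an efficient algorithm using $D$ achieves $\|\hat x-x\|\le\rho$ with probability at least $1-4\eta$.*

The left side of (4) is the usual score-matching error on the training distribution. Standard sampling guarantees require it to be much smaller than $1$. Here it may be proportional to $m$.

### Outline of the proof of Theorem 1

An arbitrary denoiser may fail on any input whose law differs detectably from that of $x+\sigma g$. Reusing the matrix $A$ creates such differences. We control them in three steps.

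1. For $K$ rounds we construct inputs of the form $x+G\theta+\Delta$. Here $G$ is exactly Gaussian with $K+2$ columns, and $\|\Delta\|=O_\varepsilon(\sigma\sqrt K)$. No derivative of the denoiser is used.
2. After a little fresh noise is added, the denoiser succeeds on every such input with probability $e^{-O_\varepsilon(K)}$. We call it repeatedly and select a good answer using held-out measurements.
3. After $K=O_\varepsilon(\Lambda)$ rounds, the estimate is accurate enough that adding noise erases its dependence on $A$ while keeping half of the progress. We then restart with the same matrix.

Since $K$ stays logarithmic, the repetition in step 2 has polynomial cost.

## 3. Two Gaussian lemmas

We use the following standard estimate. Let $h\ge K$, and let $\chi_k$ have the chi distribution with $h-k+1$ degrees of freedom. Let $\Gamma$ be a $K\times K$ matrix with independent entries, each either $N(0,1)$ or identically zero. Then, with probability at least $1-e^{-K}$,
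$$\big\|\operatorname{diag}(\chi_k)+\Gamma-\sqrt h\,I\big\|\le C\sqrt K.\tag{5}$$
Indeed, $|\mathbb E\chi_k-\sqrt h|\le\sqrt K$. Also $\mathbb E\|\Gamma\|\le2\sqrt K$, by Jensen's inequality and the bound for a full Gaussian matrix. Gaussian concentration and a union bound give (5).

The first lemma is a form of the conditioning method of [17, 5]; see also [7, 8].

**Lemma 6.** *Let $B$ be a standard Gaussian matrix with $h\ge K$ rows, independent of a $\sigma$-field $\mathcal F_0$. Let $u_1,\dots,u_K$ be linearly independent random vectors. Let $U=[e_1\cdots e_K]$ and $Q=[q_1\cdots q_K]$ be the Gram–Schmidt orthonormalizations of $(u_k)$ and $(Bu_k)$.*

*(a) Suppose each $u_k$ is measurable with respect to $\mathcal F_{k-1}=\sigma(\mathcal F_0;\ Bu_j,B^{\top}q_j,\ j<k)$. On an enlarged probability space there is a standard Gaussian matrix $G$, independent of $\mathcal F_0$, such that with probability at least $1-e^{-K}$,*
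$$\|B^{\top}Q-\sqrt h\,U-G\|\le C\sqrt K.$$

*(b) Suppose each $u_k$ is measurable with respect to $\sigma(\mathcal F_0;\ Bu_j,\ j<k)$. Then with probability at least $1-e^{-K}$,*
$$\|Q^{\top}BU-\sqrt h\,I\|\le C\sqrt K.$$

*Proof.* (a) Let $P_k$ and $\Pi_k$ be the projections onto the spans of $e_1,\dots,e_k$ and $q_1,\dots,q_k$. Put $H_k=(I-\Pi_{k-1})B$. We show by induction that, given $\mathcal F_{k-1}$, the matrix $H_k$ has the law of
$$(I-\Pi_{k-1})\tilde B(I-P_{k-1}),$$
where $\tilde B$ is a fresh standard Gaussian matrix. This holds for $k=1$.

Assume it for $k$. The vector $e_k$ is $\mathcal F_{k-1}$-measurable, and $H_ku_k=\langle u_k,e_k\rangle H_ke_k$ with $\langle u_k,e_k\rangle>0$. Hence $H_ke_k=\chi_kq_k$, where $\chi_k$ is chi distributed with $h-k+1$ degrees of freedom.

Conditioning on $H_ke_k$ leaves the law of $H_k(I-P_k)$ unchanged. This matrix then splits into the independent Gaussian parts
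$$v_k=(I-P_k)H_k^{\top}q_k,\qquad H_{k+1}=(I-q_kq_k^{\top})H_k(I-P_k).$$
The vector $v_k$ is standard Gaussian on the range of $I-P_k$, and
$$B^{\top}q_k=\chi_ke_k+v_k.$$
The matrix $\Pi_{k-1}B=\sum_{j<k}q_j(B^{\top}q_j)^{\top}$ is $\mathcal F_{k-1}$-measurable. So the new data $Bu_k$ and $B^{\top}q_k$ are functions of the past, $H_ke_k$ and $v_k$. This completes the induction.

Now take an independent upper triangular matrix $\Gamma$ with standard Gaussian entries on and above the diagonal. Define the columns of $G$ by
$$G_k=v_k+\sum_{j\le k}\Gamma_{jk}e_j.$$
Given $\mathcal F_{k-1}$ and the earlier columns of $\Gamma$, the vector $G_k$ is standard Gaussian. So $G$ is standard Gaussian and independent of $\mathcal F_0$. Finally $B^{\top}Q-G=U(\operatorname{diag}(\chi_k)-\Gamma)$, and (5) applies.

(b) The vector $e_k$ is determined by $\mathcal F_0$ and $Be_1,\dots,Be_{k-1}$, and it is orthogonal to $e_1,\dots,e_{k-1}$. So $Be_k$ is standard Gaussian given the past, and $BU$ is a standard Gaussian matrix. The triangular factor in its QR decomposition is $Q^{\top}BU$. By Bartlett's decomposition, this factor has the form covered by (5). ∎

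The second lemma replaces all regularity assumptions on the denoiser. It combines the randomized smoothing bound [18] with an argument of Schechtman [19].

**Lemma 7.** *Let $\gamma\in(0,1/2]$ and $b,K\ge1$. Let $f:\mathbb R^n\to[0,1]$ be measurable with $\mathbb Ef(g)\ge2e^{-K}$, and put $\psi(z)=\mathbb Ef(z+\sqrt\gamma g)$. Let $G$ be an $n\times(K+2)$ standard Gaussian matrix. With probability at least $1-3e^{-K}$,*
$$\psi\big(\sqrt{1-\gamma}\,G\theta+\Delta\big)\ge\exp(-Cb^2K/\gamma^2)\tag{6}$$
*simultaneously for all unit vectors $\theta$ and all $\Delta$ with $\|\Delta\|\le b\sqrt{K/\gamma}$.*

*If $\mathbb Ef(g)\ge1-\exp(-C'b^2K/\gamma^2)$ for a large enough absolute constant $C'$, the right side of (6) can be replaced by $1-e^{-K}$.*

*Proof.* The case $f=1$ almost everywhere is trivial, so assume $0<\psi<1$. Let $\Phi$ be the standard normal distribution function, and put $\lambda=\gamma^{-1/2}$. The Neyman–Pearson lemma gives
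$$\psi(z+\Delta)\ge\Phi\big(\Phi^{-1}(\psi(z))-\lambda\|\Delta\|\big).$$
Thus $F=\Phi^{-1}\circ\psi$ is $\lambda$-Lipschitz. Put $X_\theta=F(\sqrt{1-\gamma}\,G\theta)$. Its mean $\bar X$ does not depend on $\theta$, and $\mathbb E\Phi(X_\theta)=\mathbb Ef(g)$.

By Gaussian concentration,
$$2e^{-K}\le\mathbb E\Phi(X_\theta)\le\Phi(\bar X+\lambda\sqrt{2K})+e^{-K}.$$
Since $\Phi(-\sqrt{2K})\le e^{-K}$, we obtain $\bar X\ge-(1+\lambda)\sqrt{2K}$.

For distinct unit vectors $\theta,\theta'$, the vectors $u=(\theta+\theta')/2$ and $v=(\theta-\theta')/2$ are orthogonal. So $Gu$ and $Gv$ are independent. Given $Gu$, the difference $X_\theta-X_{\theta'}$ is an odd function of the standard Gaussian vector $Gv/\|v\|$, with Lipschitz constant at most $\lambda\|\theta-\theta'\|$. It is therefore centered and subgaussian with that parameter.

Dudley's inequality in tail form [20, Theorem 8.1.6], applied to the unit sphere of $\mathbb R^{K+2}$, gives
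$$\sup_{\theta,\theta'}|X_\theta-X_{\theta'}|\le C\lambda\sqrt K$$
with probability at least $1-2e^{-K}$. Combine this with concentration at one fixed $\theta$ and the Lipschitz bound on $F$. With probability at least $1-3e^{-K}$, all admissible $\theta,\Delta$ satisfy
$$F\big(\sqrt{1-\gamma}\,G\theta+\Delta\big)\ge\bar X-Cb\sqrt K/\gamma.\tag{7}$$
Since $\Phi(-t)\ge e^{-Ct^2}$ for $t\ge1$, this proves (6).

For the last claim, $\mathbb P(X_\theta\le\bar X+2\lambda)\ge1/2$ implies $\Phi(-\bar X-2\lambda)\le2(1-\mathbb Ef(g))$. For large $C'$, the right side of (7) is then at least $\sqrt{2K}$. ∎

## 4. Proof of Theorem 1

Write $\operatorname{err}(w)=\|w-x\|^2+\tau^2$. Set
$$\gamma=\varepsilon/20,\qquad K=\lceil4\Lambda/\gamma\rceil,\qquad p=\exp(-C_0K/\gamma^2),\qquad M=\lceil K/p\rceil.$$
The absolute constant $C_0$ is fixed below. The constant in (1) is chosen after $C_0$.

Partition the rows of $(A,y)$ into:

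- $K+1$ validation blocks, each with $m_3=\lfloor\gamma m/(K+1)\rfloor$ rows;
- a block $(A_2,y_2)$ with $m_2=\lfloor\gamma m\rfloor$ rows;
- a main block $(A_1,y_1)$ with the remaining $m_1\ge(1-2\gamma)m$ rows.

Assumption (1) gives $m\ge CK^2/\gamma^5$, and hence
$$m_2\ge\gamma m/2\ge CK/\gamma^2,\qquad m_3\gamma^2/8\ge K+\ln M.\tag{8}$$

### 4.1 One epoch

An epoch receives a vector $v$ and a target $\rho'\ge\rho$. It uses the noise levels
$$\sigma_k=(1+\gamma)^{K-k}\rho'/\sqrt m,\qquad k=0,\dots,K.$$
It draws fresh $g',g''\in\mathbb R^n$ and sets
$$z_0=v+\sqrt{1-\gamma}\,\sigma_0g'.$$
It makes no further use of $v$ or $g'$. For $k=0,\dots,K$ it performs the two steps below, skipping Step A when $k=0$.

**Step A: form the next input.** For $i=1,2$, compute
$$r_{i,k}=y_i-A_iw_{k-1}+\sigma_k\zeta_{i,k},$$
where $\zeta_{i,k}\in\mathbb R^{m_i}$ is a fresh standard Gaussian vector. Let $q_{i,1},\dots,q_{i,k}$ be the Gram–Schmidt orthonormalization of $r_{i,1},\dots,r_{i,k}$. Define $\beta_k\in\mathbb R^K$ by
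$$(\beta_k)_j=\frac{\langle q_{2,j},r_{2,k}\rangle}{\sqrt{m_1m_2}}\quad(j\le k),\qquad(\beta_k)_j=0\quad(j>k).$$
Set
$$z_k=w_{k-1}+\sum_{j\le k}(\beta_k)_j\,A_1^{\top}q_{1,j}+\sqrt{\big((1-\gamma)\sigma_k^2-\|\beta_k\|^2\big)_+}\;g''.$$

**Step B: denoise and select.** Generate $M$ candidates $D_{\sigma_k}(z_k+\sqrt\gamma\,\sigma_kg)$, with fresh $g$ each time. Let $w_k$ be a candidate with the smallest residual on validation block $k$.

The epoch returns $w_K$.

**Proposition 8.** *If $v=x$, then $\operatorname{err}(w_K)\le\rho'^2$ with probability at least $1-e^{-\Lambda}$.*

*Proof.* For $i=1,2$, let $\xi_i$ be the part of $\xi$ in block $i$, and define
$$B_i=[\,A_i\ \ \xi_i\ \ \zeta_{i,1}\cdots\zeta_{i,K}\,],\qquad u_k=(x-w_{k-1},\ \tau,\ \sigma_k\mathbf e_k)\in\mathbb R^{n+1+K}.$$
Here $\mathbf e_k$ is the $k$th coordinate vector of $\mathbb R^K$. The $B_i$ are independent standard Gaussian matrices, and $r_{i,k}=B_iu_k$. The last $K$ coordinates make the $u_k$ linearly independent. Let $U$ be their orthonormalization, and let $Q_i=[q_{i,1}\cdots q_{i,K}]$.

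The epoch accesses $B_1$ only through the vectors $B_1u_j$ and $B_1^{\top}q_{1,j}$. It accesses $B_2$ only through the vectors $B_2u_j$. Apply Lemma 6(a) to $B_1$ and Lemma 6(b) to $B_2$, in each case letting $\mathcal F_0$ contain all other sources of randomness. Except with probability $2e^{-K}$,
$$\|B_1^{\top}Q_1-\sqrt{m_1}\,U-G\|\le C\sqrt K,\qquad\|Q_2^{\top}B_2U-\sqrt{m_2}\,I\|\le C\sqrt K.\tag{9}$$
Let $G'$ consist of the first $n$ rows of $G$. Since $G$ is independent of $g'$ and $g''$, the matrix $\bar G=[\,g'\ g''\ G'\,]$ is standard Gaussian.

We will establish the invariant
$$\operatorname{err}(w_k)\le(1-10\gamma)m\sigma_k^2.\tag{$I_k$}$$

*The form of the inputs.* We claim that (9) and $(I_{k-1})$ imply
$$\frac{z_k-x}{\sigma_k}=\sqrt{1-\gamma}\,\bar G\theta+\Delta,\qquad\|\theta\|=1,\quad\|\Delta\|\le b\sqrt{K/\gamma},\tag{10}$$
for an absolute constant $b\ge1$. For $k=0$, (10) holds by definition, with $\Delta=0$.

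For $k\ge1$, write $u_k=Ua$. Since $\gamma m\ge1$, the invariant gives
$$\|a\|^2=\operatorname{err}(w_{k-1})+\sigma_k^2\le(1+\gamma)^2(1-9\gamma)m\sigma_k^2\le m\sigma_k^2.$$
We have $\beta_k=Q_2^{\top}B_2Ua/\sqrt{m_1m_2}$. So (8) and (9) give
$$\|\sqrt{m_1}\,\beta_k-a\|\le C\sqrt{K/m_2}\,\|a\|\le\gamma\|a\|.\tag{11}$$
Consequently,
$$\|\beta_k\|^2\le\frac{(1+\gamma)^4(1-9\gamma)}{1-2\gamma}\,\sigma_k^2\le(1-\gamma)\sigma_k^2,$$
because the numerator is at most $e^{-5\gamma}\le1-3\gamma$. By (9) and the first inequality in (11),
$$\|B_1^{\top}Q_1\beta_k-u_k-G\beta_k\|\le C\sqrt K\,\|\beta_k\|+C\sqrt{K/m_2}\,\|a\|\le b\,\sigma_k\sqrt{K/\gamma}.$$
Taking the first $n$ coordinates shows that $z_k-x$ is within $b\sigma_k\sqrt{K/\gamma}$ of
$$G'\beta_k+\sqrt{(1-\gamma)\sigma_k^2-\|\beta_k\|^2}\;g''.$$
The coefficient vector here has norm exactly $\sqrt{1-\gamma}\,\sigma_k$. This proves (10).

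*The denoiser succeeds.* Call $w$ *$k$-good* if $\operatorname{err}(w)\le(1-20\gamma)m\sigma_k^2$. Let $f_k(u)$ be the probability that $D_{\sigma_k}(x+\sigma_ku)$ is $k$-good. By (2), $\mathbb Ef_k(g)\ge1/m\ge2e^{-K}$.

Apply Lemma 7 to each $f_k$ with the matrix $\bar G$, and call the smoothed function $\psi_k$. Choose $C_0$ so that the right side of (6) equals $p$. Except with probability $3(K+1)e^{-K}$, (10) then implies
$$\psi_k\big((z_k-x)/\sigma_k\big)\ge p\tag{12}$$
for each $k$. The bound is uniform in $\theta$ and $\Delta$, so their dependence on $\bar G$ causes no difficulty.

Given the algorithm's history up to $z_k$, the candidates are independent. Each is $k$-good with the probability on the left of (12). So the probability that (12) holds but no candidate is $k$-good is at most $(1-p)^M\le e^{-K}$.

*The selection succeeds.* Validation block $k$ is independent of the candidates of round $k$. The squared residual of a candidate $w$ on this block has the law of $\operatorname{err}(w)\chi^2_{m_3}$. Except with probability
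$$2Me^{-m_3\gamma^2/8}\le2e^{-K},$$
all $M$ squared residuals lie within a factor $1\pm\gamma$ of their means. If some candidate is $k$-good, it follows that
$$\operatorname{err}(w_k)\le\frac{1+\gamma}{1-\gamma}(1-20\gamma)m\sigma_k^2\le(1-10\gamma)m\sigma_k^2.$$

The exceptional events have total probability at most $8(K+1)e^{-K}\le e^{-\Lambda}$. Outside them, induction gives $(I_k)$ for every $k$. Since $m\sigma_K^2=\rho'^2$, the proposition follows. ∎

### 4.2 Restarting with the same measurements

Adding noise to permit the reuse of data is an idea from adaptive data analysis [21]. Here it lets us apply Proposition 8 without knowing $x$.

Let $v$ depend arbitrarily on $(A,y)$ and on earlier randomness. Condition on $(A,y,v)$, and suppose $\|v-x\|\le e^{\Lambda}\rho'$. Since $(1+\gamma)^K\ge e^{2\Lambda}$, the total variation distance between the conditional law of $z_0$ and $N(x,(1-\gamma)\sigma_0^2I)$ is at most
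$$\frac{\|v-x\|}{2\sqrt{1-\gamma}\,\sigma_0}\le\sqrt m\,e^{-\Lambda}.$$
The epoch uses $v$ only through $z_0$. So its conditional failure probability exceeds that of the epoch started at $x$ by at most this amount. Averaging and using Proposition 8 gives
$$\mathbb P\Big(\|v-x\|\le e^{\Lambda}\rho'\ \text{ and }\ \operatorname{err}(w_K)>\rho'^2\Big)\le(\sqrt m+1)e^{-\Lambda}\le\eta/T.\tag{13}$$

Run $E=\lceil T/\Lambda\rceil\le T$ epochs, with targets $\rho_j=\rho e^{(E-j)\Lambda}$ for $j=1,\dots,E$. Start with $v=0$, and pass each output to the next epoch. Initially $\|x\|\le R\le e^{\Lambda}\rho_1$. By (13) and a union bound, the last output satisfies $\operatorname{err}(\hat x)\le\rho^2$ with probability at least $1-\eta$.

The number of calls is $E(K+1)M\le\exp(C\Lambda/\varepsilon^3)$.

Under the stronger hypothesis of the theorem, the last part of Lemma 7 lets us take $p=1-e^{-K}$ and $M=1$. The number of calls is then $E(K+1)=O((T+\Lambda)/\varepsilon)$. ∎

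## 5. Codes and priors

### 5.1 From code length to denoising

For a denoiser $D$ and the fixed signal $x$, define
$$\operatorname{mse}(s)=\mathbb E\|D_{1/\sqrt s}(x+g/\sqrt s)-x\|^2,\qquad\ell_D(t)=\frac12\int_0^t\operatorname{mse}(s)\,ds.$$
The quantity $\ell_D(t)$ is the diffusion term in the variational code length of $x$, in nats [22]. Put
$$\Psi(\ell)=n(1-e^{-2\ell/n}).$$
This function is increasing and $2$-Lipschitz, with $\Psi(0)=0$ and $\Psi(r\ln2)=m_*(n,r)$.

The next proposition rests on a constructive, single-signal analogue of Stam's inequality between entropy and Fisher information.

**Proposition 9.** *Suppose $\Psi(\ell_D(m/\rho^2))\le(1-\varepsilon)m$ and $\tau^2\le\varepsilon\rho^2/2$. Then an efficient algorithm using $D$ achieves $\|\hat x-x\|\le\rho$ with probability at least $1-\eta$.*

*Proof.* Put $d=(1-\varepsilon)m<n$. For each $t=\sigma^{-2}\le m/\rho^2$, we construct a denoiser with risk at most $d/t$ that calls $D$ once. It satisfies (3) with $\varepsilon/2$, so Theorem 1 applies.

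Define
$$\lambda(s)=1-\frac{d(t-s)}{nt},\qquad0<s<t.$$
Given $z=x+g/\sqrt t$, draw $s\in(0,t)$ with density proportional to $\lambda(s)^{-2}$. Form
$$z'=z+\sqrt{\frac{t-s}{ts}}\,g',\qquad z''=z-\sqrt{\frac{s}{t(t-s)}}\,g'.$$
Given $s$, these are independent Gaussian vectors with mean $x$ and covariances $I/s$ and $I/(t-s)$. Output
$$\lambda(s)D_{1/\sqrt s}(z')+(1-\lambda(s))z''.$$
Its risk given $s$ is
$$\lambda^2\operatorname{mse}(s)+(1-\lambda)^2\frac n{t-s}=\frac dt+\lambda^2\Big(\operatorname{mse}(s)-\frac d{t\lambda}\Big).$$
The average of the last term is a positive multiple of
$$\int_0^t\Big(\operatorname{mse}(s)-\frac d{t\lambda(s)}\Big)ds=2\ell_D(t)+n\ln(1-d/n).$$
This is nonpositive because $\Psi(\ell_D(t))\le d$. ∎

For posterior means, $\ell_D$ is controlled by Verdú's mismatched estimation formula [23]. We include a proof of the consequence that we need.

**Lemma 10.** *For every probability measure $\mu$ of bounded support, every $x$, and every closed ball $B(x,\delta)$,*
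$$\ell_{D^\mu}(t)\le\ln\frac1{\mu(B(x,\delta))}+\frac{t\delta^2}2.$$

*Proof.* Let $W_s$ be a Brownian motion in $\mathbb R^n$, and define
$$Y_s=\int\exp\big(\langle c-x,W_s\rangle-s\|c-x\|^2/2\big)\,\mu(dc).$$
Put $\hat x_s=D^\mu_{1/\sqrt s}(x+W_s/s)$. Then $dY_s=Y_s\langle\hat x_s-x,dW_s\rangle$. Since $\hat x_s$ is bounded, Itô's formula gives $-\mathbb E\ln Y_t=\ell_{D^\mu}(t)$.

Restrict the integral defining $Y_t$ to $B(x,\delta)$ and apply Jensen's inequality. This gives $\mathbb E\ln Y_t\ge\ln\mu(B(x,\delta))-t\delta^2/2$. ∎

### 5.2 Proof of Theorem 5

The covering balls of mass below $\eta/N$ have total mass at most $\eta$. Hence $\mu(B(x,2\delta))\ge\eta/N$ with probability at least $1-2\eta$. By Markov's inequality, with probability at least $1-\eta$ the integral in (4), conditioned on $x$, is at most $\varepsilon^2m/64$.

Fix an $x$ with both properties. Lemma 10 and Minkowski's inequality give
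$$\sqrt{2\ell_D(m/\rho^2)}\le\sqrt{2\ln(N/\eta)}+\frac{2\delta\sqrt m}\rho+\frac{\varepsilon\sqrt m}8\le(1-\varepsilon/4)\sqrt m.$$
Since $\Psi(\ell)\le2\ell$, Proposition 9 applies with $\varepsilon/4$. ∎

### 5.3 Proof of Theorem 2

Put $L=r\ln2$, and let $\tilde x$ be a codeword within distance $\delta$ of $x$. For $z=x+\sigma g$, every codeword $c$ satisfies
$$\langle z-\tilde x,c-\tilde x\rangle\le a\|c-\tilde x\|,\qquad a=\delta+\sigma Z.\tag{14}$$
Here $Z$ is the maximum of $0$ and the numbers $\langle g,c-\tilde x\rangle/\|c-\tilde x\|$ over $c\ne\tilde x$. A union bound gives $\mathbb P(Z>u)\le\frac12e^{L-u^2/2}$ for $u\ge0$. Therefore
$$\mathbb P(Z\le\sqrt{2L})\ge1/2,\qquad\mathbb EZ^2\le2L+1.$$

**(a)** Let $\mu$ be uniform on the code. Decoding the output of the soft encoder gives a sample from the posterior $\pi$ of $\mu$. Let $D$ average $k$ independent such samples. Then
$$\ell_D(t)=\ell_{D^\mu}(t)+\frac1{2k}\int_0^tV(s)\,ds,$$
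where $V(s)$ is the expected trace of the posterior covariance at $\sigma=1/\sqrt s$.

The posterior minimizes $\frac s2\mathbb E_\pi\|z-c\|^2-H(\pi)$, where $H$ is the entropy of the index. Comparing with the point mass at $\tilde x$ and using (14) gives
$$\mathbb E_\pi\|c-\tilde x\|^2\le2a\,\mathbb E_\pi\|c-\tilde x\|+2L/s.$$
So the left side is at most $4a^2+4L/s$, and
$$V(s)\le\min\{R^2,\ C(\delta^2+L/s)\}.$$

The hypothesis and $m\le n$ imply, by convexity,
$$2L\le-n\ln\big(1-(1-\varepsilon)m/n\big)\le m\ln(1/\varepsilon).$$
Splitting the integral at $s=m/R^2$ now gives $\int_0^{m/\rho^2}V(s)\,ds\le CmT/\varepsilon$. With $k=\lceil4CT/\varepsilon^2\rceil$, Lemma 10 yields
$$\Psi(\ell_D(m/\rho^2))\le\Psi(L)+m\delta^2/\rho^2+\varepsilon m/4\le(1-\varepsilon/2)m.$$
Apply Proposition 9 with $\varepsilon/2$.

**(b)** We use a greedy average in the spirit of $Q$-aggregation [24]. Let $P$ return a nearest codeword. Define
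$$c_1=c_2=P(z),\qquad w_k=\frac1k\sum_{i\le k}c_i,\qquad c_{k+1}=P(2z-w_k)\quad(k\ge2).$$
The procedure commutes with translations, so assume $\tilde x=0$. Comparing each chosen codeword with $0$ and using (14) gives $\|c_1\|\le2a$ and
$$2\langle c_{k+1},w_k\rangle\le4a\|c_{k+1}\|-\|c_{k+1}\|^2.$$
For $S_k=kw_k$ and $k\ge2$, it follows that
$$\|S_{k+1}\|^2-\|S_k\|^2\le4ak\|c_{k+1}\|-(k-1)\|c_{k+1}\|^2\le\frac{4a^2k^2}{k-1}\le4a^2(k+2).$$
By induction, $\|S_k\|^2\le2a^2(k+2)^2$. Thus $\|w_k-\tilde x\|\le\sqrt2\,(1+2/k)a$.

Take $k=\lceil16/\varepsilon\rceil$. For $\sigma\ge\rho/\sqrt m$, with probability at least $1/2$,
$$\|w_k-x\|+\tau\le(1+\varepsilon/8)\,2\sigma\sqrt L+4(\delta+\tau)\le(1-\varepsilon/4)\sigma\sqrt m.$$
So the denoiser $z\mapsto w_k$ satisfies (2) with $\varepsilon/4$. ∎

## 6. Lower bounds

We hide the signal in a random codebook. Random codebooks are also used in [25], to prove query lower bounds for diffusion sampling.

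### 6.1 Proof of Theorem 3

Write $N=2^r$ and $d=m_*$, so that $N=(1-d/n)^{-n/2}$. Set
$$a=\sqrt{(1-\varepsilon/2)d/n},\qquad a'=a-1/n,\qquad W=e^{\varepsilon d/10}.$$
By hypothesis, $W$ exceeds a large fixed power of $n$.

Take independent uniform unit vectors $c_1,\dots,c_N,x$ and an independent uniform index $I$. We compare two runs of the algorithm, both of which measure $x$.

- The *reference run* uses the code $(c_i)$.
- The *true run* uses this code with $c_I$ replaced by $x$.

The true run has the distribution in the theorem. The reference run is independent of $I$.

**Step 1: every direction is correlated with many codewords.** Let $\nu$ be the normalized measure of a cap $\{c:\langle c,v\rangle\ge a\}$, where $v$ is a unit vector. The area of a cap is at least the volume of its base. The volumes of unit balls satisfy $\omega_n\le2\omega_{n-1}$, and the sphere has area $n\omega_n$. Hence $\nu\ge(1-a^2)^{n/2}/(2n)$, and
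$$N\nu\ge\frac1{2n}\Big(1+\frac{\varepsilon d}{2n}\Big)^{n/2}\ge\frac{e^{\varepsilon d/8}}{2n}\ge4W.$$
By the Chernoff bound, a fixed cap contains fewer than $2W$ codewords with probability at most $e^{-W/2}$. Take a union bound over a $1/n$-net of size at most $(3n)^n$. Except with probability $1/W$,
$$\#\{i:\langle c_i,v\rangle\ge a'\}\ge W+1\quad\text{for every unit vector }v.\tag{15}$$

**Step 2: the reference run finds no direction so correlated with $x$.** Fix the reference code and the random seeds of the algorithm and the encoders. The reference run then depends on $x$ only through its measurements. Let $v$ be a unit vector determined by this run, and regard it as one more measurement vector.

By Gram–Schmidt and padding, $v$ lies in the span of $m+1$ orthonormal vectors, each determined by the coordinates of $x$ along the preceding ones. By rotation invariance and induction, these $m+1$ coordinates have the law of the first $m+1$ coordinates of a uniform unit vector.

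The norm of the first $m+1$ coordinates is a $1$-Lipschitz function on the sphere, with mean at most $\sqrt{(m+1)/n}$. Since $m+1\le(1-3\varepsilon/4)d$,
$$a'-\sqrt{(m+1)/n}\ge\frac\varepsilon{16}\sqrt{d/n}.$$
Concentration on the sphere gives
$$\mathbb P(\langle x,v\rangle\ge a')\le p_0:=2e^{-\varepsilon^2d/C}.\tag{16}$$

**Step 3: the two runs almost always agree.** Give both runs the same algorithmic randomness, and couple their oracle answers optimally until they first differ. For a fixed reference code, the probability of a difference is at most the expected sum, along the reference run, of the total variation distances between the two answer laws. Suppose the reference code satisfies (15).

A decoder call can differ only if it asks for index $I$. This has probability $1/N$.

For an encoder call at $z$, both answer laws are mixtures of the point mass at $I$ and the answer law of the code with index $I$ deleted. Their distance is therefore at most
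$$\pi_{\rm ref}(I)+\pi_{\rm true}(I).$$
The first term has expectation $1/N$. If $z=0$, the second term also equals $1/N$.

If $z\ne0$ and $\langle x,z/\|z\|\rangle<a'$, then by (15) at least $W$ other codewords of the true code are strictly closer to $z$ than $x$ is. For either encoder, this implies $\pi_{\rm true}(I)\le1/W$. By (16), the remaining case has probability at most $p_0$.

Since $N\ge W$, the runs differ with probability at most $1/W+J(2/W+p_0)$.

**Step 4: conclusion.** If $\|\hat x-x\|^2\le2^{-2r/n}=1-d/n$, then $\hat x\ne0$ and
$$\langle x,\hat x/\|\hat x\|\rangle\ge\sqrt{d/n}>a'.$$
In the reference run this has probability at most $p_0$. So the true run succeeds with probability at most $(J+1)(2/W+p_0)$. Adjusting $C$ proves the theorem. ∎

### 6.2 Proof of Corollary 4

Rescale so that $\varphi(\sigma_0)=1$. Take the random code of Theorem 3, with $L=r\ln2$ chosen so that $2L=(1+\varepsilon/2+o(1))m$. For $\sigma>\sigma_0$, let $D_\sigma=0$; its squared error is $1\le\varphi(\sigma)$. For $\sigma\le\sigma_0$, let $D_\sigma$ return a nearest codeword.

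Since $L=o(n)$, with probability $1-o(1)$ we have $\max_{c\ne x}\langle c,x\rangle=o(1)$. For any such code, with probability $1-o(1)$ over $g$,
$$\max_c\langle g,c-x\rangle\le(1+o(1))\sqrt{2L}.$$
Moreover,
$$2L\sigma_0^2\le\frac{1+\varepsilon/2}{1+\varepsilon}+o(1),$$
which is bounded away from $1$. Hence, for all $\sigma\le\sigma_0$ and all $c\ne x$, we have $\langle x+\sigma g,\,x-c\rangle>0$. So $D_\sigma$ returns $x$ exactly.

Finally, $m_*=(1+\varepsilon/2+o(1))m$ and $2^{-r/n}\to1$. Each call to $D$ uses at most two calls to the code. Theorem 3, applied with $\varepsilon/4$, gives the claim. ∎

## 7. Limitations

The upper bounds concern Gaussian matrices and a signal chosen independently of the matrix. The exponent in the running time depends on $\varepsilon$, and the algorithm is not proposed as a practical one. It attains the guarantee predicted for denoising-based approximate message passing, but we prove nothing about that iteration itself.

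The lower bounds are unconditional, but they apply only to black-box access. For hard encoders with $\ln n\ll r\ll n$, Theorems 2 and 3 place the threshold between $(2\ln2)r$ and $(4\ln2)r$, subject to (1). The exact constant for hard encoders remains open.
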